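\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,titlesec,enumitem}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{egg}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
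\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title{\Large\textbf{Birkhoff's variety theorem for enriched algebras\\ and a subcategory of arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright and Parker introduced varieties of enriched algebras, defined by diagrammatic equations relative to a subcategory of arities, and asked whether Birkhoff's variety theorem extends to them. We prove that it does, with no exactness or projectivity hypothesis, once subalgebras and quotients are merged into a single operation of \textit{division}. For $\alpha$-presentable arities, for instance, a class of algebras is a variety if and only if it is closed under products, cotensors, $\alpha$-filtered colimits and divisors. Division also removes the exactness hypothesis from the enriched Birkhoff theorem of Rosick\'y and Tendas.

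The classical HSP form of the theorem is false: neither categories nor monoidal categories form a variety over their usual signature. We measure the failure by the number of successive rounds of equations that a class requires. Over an ordinary locally $\alpha$-presentable category, either one round always suffices or some class needs the maximum of $\alpha$ rounds, and a purity condition on regular epimorphisms decides which. For strongly finitary theories over a cartesian closed category, the number of rounds needed is exactly the number of regular epimorphisms needed to factor a morphism. Over a topos, an abelian category, or the category of posets, the HSP form holds if and only if the arities are projective.
\end{abstract}

\section{Introduction}

A class of algebras for a finitary signature can be defined by equations exactly when it is closed under homomorphic images, subalgebras and products. This \textit{HSP theorem} of Birkhoff \cite{Birkhoff} allows one to recognize a variety without knowing its equations, and it describes the variety generated by any class of algebras. It has been carried over to ordered algebras \cite{Bloom} and to many-sorted algebras \cite{ARV}, where closure under filtered colimits must be added.

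In enriched algebra the carrier of an algebra is an object of a $\V$-category $\C$, and arities are drawn from a subcategory $\J\hookrightarrow\C$. Building on Kelly and Power \cite{KellyPower}, Lucyshyn-Wright and Parker \cite{LP} define a \textit{$\J$-ary variety} over a signature $\cS$ to be a class of $\cS$-algebras described by \textit{diagrammatic equations}. They show that varieties are dual to $\J$-ary $\V$-monads, and they construct Birkhoff's Galois connection between algebras and equations. Their paper ends by asking whether the variety theorem itself can be generalized to this setting, possibly under further hypotheses.

The difficulty is that imposing equations can create new terms. The associative law for categories cannot be written down until composites are known to have the correct sources and targets, and for this reason categories and monoidal categories are presented in two stages in \cite[\S 6]{LP}. We shall see that the second stage cannot be avoided. Both classes have all of Birkhoff's closure properties, yet the varieties they generate contain algebras that violate associativity and the pentagon identity, respectively.

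Our first main result supplies the missing closure property. We say that an algebra $A$ \textit{divides} an algebra $B$ if there are homomorphisms
\[ A \xleftarrow{\ g\ } P \xrightarrow{\ f\ } B \]
such that $g$ is surjective in a suitable sense and identifies whatever $f$ identifies. For algebras in $\Set$ this means that $A$ is a quotient of a subalgebra of $B$. In general it does not, because the image of $f$ may fail to be a subalgebra. We prove that \textit{a class of algebras is a variety if and only if it is closed under products, cotensors and local divisors} (\ref{main}). For the two principal kinds of arities, $\alpha$-presentable and finite discrete, the word ``local'' can be traded for closure under the expected colimits (\ref{main2}).

The rest of the paper determines when the HSP form survives, and by how much it can fail. The \textit{depth} of a class is the number of rounds of equations needed to define it, so that the varieties are the classes of depth at most $1$. In the locally $\alpha$-presentable setting, the classes with Birkhoff's closure properties are exactly those of depth at most $\alpha$ (\ref{depthbound}). For $\V=\Set$ and $\alpha$-presentable arities we prove a dichotomy (\ref{dichotomy}): \textit{the HSP theorem holds if every regular epimorphism $X\to Y$ for which there is some morphism $Y\to X$ is $\alpha$-pure, and otherwise there is a class of depth exactly $\alpha$.} That class is closed under every kind of homomorphic image, so no choice of quotients can repair the theorem. For finite discrete arities in a cartesian closed category $\V$, we prove that \textit{the bounds on depth are exactly the bounds on the number of regular epimorphisms needed to factor morphisms of $\V$} (\ref{cartesian}). Lastly, over toposes, abelian categories and posets, \textit{the HSP theorem is equivalent to projectivity of the arities} (\ref{projective}). We do not have a single criterion for the HSP form that covers every enriched base.

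Earlier general Birkhoff theorems either change the notion of equation or assume that the difficulty does not arise. Manes \cite{Manes} and Barr \cite{Barr02} match HSP classes with quotients of monads, and Milius and Urbat \cite{MU} take quotients of projective algebras as their equations. Kawase \cite{Kawase} treats all ordinary locally presentable categories, using judgments of partial Horn logic in place of equations. Dost\'al \cite{Dostal} and Tendas \cite{Tendas} prove $2$-dimensional theorems, the former for equations between $2$-cells and the latter with terms that need not be interpretable. The closest enriched result is that of Rosick\'y and Tendas \cite{RT}. They take $\C=\V$ locally presentable, allow equations of unrestricted arity, and prove the HSP form provided that every strong epimorphism of algebras is regular; we remove this proviso in \ref{RTcor}. The idea of imposing equations in a transfinite tower is due to Barr \cite{Barr94}, and \ref{depthbound} is an enriched form of his theorem with a bound on the length. Transfinite factorizations into regular epimorphisms go back to Gabriel and Ulmer \cite{GU} and have recently been studied by Kawase and Nasu \cite{KN}. The word ``division'' is borrowed from semigroup theory, where Tilson \cite{Tilson} used a related notion to define varieties of categories.

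The paper is organized as follows. In \S\ref{sec:background} we fix our data and recall what we need from \cite{LP}. In \S\ref{sec:division} we prove the variety theorem, and in \S\ref{sec:depth} we introduce depth and examine categories and monoidal categories. Ordinary bases are treated in \S\ref{sec:ordinary}, cartesian closed bases in \S\ref{sec:cartesian}, and projectivity of enriched arities in \S\ref{sec:projective}.

\section{Background and given data}\label{sec:background}

\begin{para}\label{data}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category with unit $I$, let $\C$ be a complete and cocomplete $\V$-category, and let $j:\J\hookrightarrow\C$ be a small, full and dense sub-$\V$-category. We keep the standing hypotheses of \cite[2.1, 2.2]{LP}, so that $\J$ is \textit{bounded} and \textit{eleutheric}. Boundedness is used only through the results quoted in \ref{quoted}. As in the later theorems of \cite[\S 10]{LP}, we assume that the underlying category $\C_0$ has a small generating set.

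Tensors and cotensors are written $W\otimes X$ and $[W,X]$. For morphisms $f,g$ of $\C$ with the same domain, $\ker f\le\ker g$ means that $fx=fx'$ implies $gx=gx'$ for every parallel pair $x,x'$.

A \textbf{nerve colimit} is a colimit weighted by $\C(j-,X)$ for some object $X$. To say that $\J$ is eleutheric is to say that $\C(J,-)$ preserves nerve colimits for each $J\in\J$. A $\V$-endofunctor $H$ of $\C$ is \textbf{$\J$-ary} if it preserves nerve colimits, and then
\begin{equation}\label{coend}
HX\;\cong\;\textstyle\int^{J\in\J}\C(J,X)\otimes HJ .
\end{equation}
In particular, $\C(J,-)\otimes Z$ is $\J$-ary for all $J\in\J$ and $Z\in\C$. \qed
\end{para}

\begin{egg}\label{settings}
Two families of examples from \cite[2.4]{LP} will recur.
\begin{enumerate}[leftmargin=*]
\item In the \textbf{locally $\alpha$-presentable setting}, $\V$ is locally $\alpha$-presentable as a closed category, $\C$ is a locally $\alpha$-presentable $\V$-category, and $\J$ is contained in a skeleton $\C_\alpha$ of the $\alpha$-presentable objects. Then $\C_0$ is locally $\alpha$-presentable, with the same $\alpha$-presentable objects \cite{Kelly}. By \eqref{coend}, $\J$-ary endofunctors preserve $\alpha$-filtered colimits.
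\item In the \textbf{cartesian setting}, $\C=\V$ is cartesian closed and $\J=\SF(\V)$ consists of the finite copowers of $1$, so that the $\J$-ary monads are the strongly finitary monads of \cite{KellyLack}. Finite products in $\V$ commute with reflexive coequalizers and filtered colimits, so by \eqref{coend} $\J$-ary endofunctors preserve these colimits. \qed
\end{enumerate}
\end{egg}

\begin{para}\label{algebras}
A \textbf{signature} $\cS$ (a \textit{free-form $\J$-signature} in \cite{LP}) is a small set of symbols $\sigma$, each with an arity $J_\sigma\in\J$ and a parameter $Z_\sigma\in\C$. An $\cS$-algebra is an object $A$ with morphisms $\sigma^A:\C(J_\sigma,A)\to\C(Z_\sigma,A)$, or equivalently $\C(J_\sigma,A)\otimes Z_\sigma\to A$.

A $\V$-category over $\C$ is \textbf{$\J$-monadic} if it is isomorphic over $\C$ to the $\V$-category of algebras for a $\J$-ary $\V$-monad. Throughout, $\A$ denotes a $\J$-monadic $\V$-category, with adjunction $F\dashv U$ and monad $T$. We call its objects \textit{algebras}, usually suppress $U$, and identify classes of algebras with replete full sub-$\V$-categories. The $\V$-functor $U$ creates limits, and it creates every kind of colimit that $\J$-ary endofunctors preserve. Hence a $\J$-monadic full subcategory of $\A$ is closed in $\A$ under all these limits and colimits. \qed
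\end{para}

\begin{para}\label{quoted}
An \textbf{equation} on $\A$, with arity $J\in\J$ and parameter $Z\in\C$, is a pair of $\V$-natural transformations $\omega,\nu:\C(J,U-)\rightrightarrows\C(Z,U-)$. An algebra $A$ satisfies it if $\omega_A=\nu_A$. A \textbf{variety in $\A$} is the class of all algebras satisfying some small set of equations. Let
\[ \ii^A_J:FJ\longrightarrow[\C(J,A),A] \]
be the transpose of the isomorphism $\C(J,A)\cong\A(FJ,A)$. It is natural in $J$, and every homomorphism $FJ\to A$ factors through it. We use the following results.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The $\V$-category $\cS\Alg$ of $\cS$-algebras is $\J$-monadic \cite[5.8]{LP}.
\item Equations correspond bijectively to pairs $t,u:Z\rightrightarrows TJ$, and $A$ satisfies $(t,u)$ if and only if $\ii^A_Jt=\ii^A_Ju$ \cite[3.3, 4.5]{LP}.
\item Every variety in $\A$ is $\J$-monadic \cite[4.9]{LP}. So is the intersection of a small chain of $\J$-monadic full subcategories, since colimits of $\J$-ary monads exist and are sent to limits of categories of algebras \cite[2.3, 2.7]{LP}. \qed
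\end{enumerate}
\end{para}

\begin{para}\label{test}
By \ref{quoted}(b), an equation $(t,u)$ is equivalent to the set of equations $(tx,ux)$, where $x:G\to Z$ and $G$ runs through the generating set. The equations with parameter in the generating set form a small set. Hence, for any class $\K\subseteq\A$, the algebras satisfying all the equations that hold in $\K$ form a variety, the \textbf{variety generated by $\K$}.

For each equation in that small set which fails in $\K$, choose a member of $\K$ in which it fails. This yields a \textbf{test set} for $\K$, that is, a small subset $\cT\subseteq\K$ satisfying the same equations as $\K$. Put
\[ B_J=\prod_{B\in\cT}[\C(J,B),B],\qquad \theta_J=(\ii^B_J)_{B\in\cT}:FJ\longrightarrow B_J . \]
Then $\theta_J$ is natural in $J$, and \textit{an equation $(t,u)$ of arity $J$ holds in $\K$ if and only if $\theta_Jt=\theta_Ju$.} \qed
\end{para}

\begin{defn}
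A \textbf{subalgebra} of $B$ is an algebra $A$ with a homomorphism $A\to B$ that is monic in $\C$. A \textbf{split quotient} of $B$ is an algebra $A$ with a homomorphism $B\to A$ that has a section in $\C$. A \textbf{Birkhoff class} in $\A$ is a class closed under products, cotensors, subalgebras, split quotients and nerve colimits. We say that \textbf{the HSP theorem holds} for $\J\hookrightarrow\C$ if, for every signature $\cS$, every Birkhoff class in $\cS\Alg$ is a variety in $\cS\Alg$. \qed
\end{defn}

\section{Division and the variety theorem}\label{sec:division}

\begin{defn}
A family of morphisms in $\V$ with codomain $W$ is \textbf{$\C$-epic} if any two morphisms $W\rightrightarrows\C(Z,M)$ that agree on the family are equal, for all $Z,M\in\C$. A morphism $e$ of $\C$ is a \textbf{$\J$-epimorphism} if $\C(J,e)$ is $\C$-epic for all $J\in\J$. Equivalently, $\C(J,e)\otimes Z$ is an epimorphism for all $J\in\J$ and $Z\in\C$. Every split epimorphism is a $\J$-epimorphism. \qed
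\end{defn}

\begin{defn}\label{division}
An algebra $A$ is a \textbf{divisor} of $B$ in $\A$ if there is a span $A\xleftarrow{g}P\xrightarrow{f}B$ in $\A$ such that $g$ is a $\J$-epimorphism and $\ker f\le\ker g$. It is a \textbf{split divisor} if $g$ can be chosen to have a section in $\C$.

More generally, $A$ is a \textbf{local divisor} of a class $\K$ if there is a small family of spans
\[ [W_i,A]\xleftarrow{\ g_i\ }P_i\xrightarrow{\ f_i\ }B_i\qquad(W_i\in\V,\ B_i\in\K) \]
in $\A$ such that $\ker f_i\le\ker g_i$ and, for each $J\in\J$, the transposes
\[ \hat g_i:W_i\otimes\C(J,P_i)\longrightarrow\C(J,A) \]
of the morphisms $\C(J,g_i)$ form a $\C$-epic family. \qed
\end{defn}

\noindent A divisor is a local divisor given by a single span with $W=I$. Subalgebras and split quotients are split divisors: take $g=1$ or $f=1$, respectively. For finitary algebras in $\Set$, an algebra is a local divisor of $\K$ just when each of its finitely generated subalgebras is a quotient of a subalgebra of a member of $\K$.

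\begin{prop}\label{sound}
Every variety in $\A$ is closed under local divisors and is a Birkhoff class.
\end{prop}
\begin{proof}
Let $(\omega,\nu)$ be an equation of arity $J$ and parameter $Z$ that holds in each $B_i$. By naturality, $f_i$ coequalizes the morphisms $\C(J,P_i)\otimes Z\rightrightarrows P_i$ given by $\omega$ and $\nu$. Hence so does $g_i$, and naturality gives
\[ \omega_{[W_i,A]}\circ\C(J,g_i)=\nu_{[W_i,A]}\circ\C(J,g_i). \]
The $\V$-functors $\C(J,U-)$ and $\C(Z,U-)$ preserve cotensors, so $\V$-naturality identifies $\omega_{[W,A]}$ with $[W,\omega_A]$, and likewise for $\nu$. Thus $\omega_A\hat g_i=\nu_A\hat g_i$ for all $i$, and so $\omega_A=\nu_A$. Closure under limits and nerve colimits follows from \ref{quoted}(c) and \ref{algebras}.
\end{proof}

\begin{theo}[Variety theorem]\label{main}
The variety generated by a class $\K\subseteq\A$ consists precisely of the local divisors of products of cotensors of members of $\K$. Hence $\K$ is a variety if and only if it is closed under products, cotensors and local divisors.
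\end{theo}
\begin{proof}
One inclusion is \ref{sound}. For the other, let $A$ satisfy the equations that hold in $\K$, and consider the spans
\[ [\C(J,A),A]\xleftarrow{\ \ii^A_J\ }FJ\xrightarrow{\ \theta_J\ }B_J\qquad(J\in\J). \]
By \ref{test} and \ref{quoted}(b), $\ker\theta_J\le\ker\ii^A_J$. For each $J$, the transpose $\C(J,A)\otimes\C(J,FJ)\to\C(J,A)$ belonging to the $J$th span has a section, given by the unit $J\to FJ$. So these spans exhibit $A$ as a local divisor.
\end{proof}

\noindent To replace local divisors by divisors we need two lemmas.

\begin{lem}\label{free}
If $\K\subseteq\A$ is closed under nerve colimits and split quotients and contains $FJ$ for all $J\in\J$, then $\K=\A$.
\end{lem}
\begin{proof}
By density, $UA$ is the colimit of $j$ weighted by $\C(j-,UA)$. Hence $FUA$ is a nerve colimit of $Fj$. The algebra $A$ is a split quotient of $FUA$.
\end{proof}

\begin{lem}\label{reflexive}
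Suppose that $\J$-ary endofunctors preserve reflexive coequalizers. Then every regular epimorphism in $\C$ is a $\J$-epimorphism. For any class $\K\subseteq\A$, the kernel pair of $\theta_J$ has a coequalizer $q:FJ\to Q$ that is preserved by $U$. The algebra $Q$ is a divisor of $B_J$, and it is free on $J$ in the variety generated by $\K$.
\end{lem}
\begin{proof}
A regular epimorphism is the coequalizer of its kernel pair, which is reflexive, so it is preserved by each $\C(J,-)\otimes Z$. The coequalizer $q$ is created by $U$, and $\ker q=\ker\theta_J$. Thus $Q$ is a divisor of $B_J$ and lies in the variety generated by $\K$. The kernel pair of $\theta_J$ is itself an equation that holds in $\K$. So every homomorphism from $FJ$ to a member of that variety factors uniquely through $q$.
\end{proof}

\begin{theo}\label{main2}
Let $\K\subseteq\A$.
\begin{enumerate}[leftmargin=*]
\item In the locally $\alpha$-presentable setting with $\J=\C_\alpha$, the class $\K$ is a variety if and only if it is closed under products, cotensors, $\alpha$-filtered colimits and split divisors.
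\item If $\J$-ary endofunctors preserve reflexive coequalizers, as they do in the cartesian setting, then $\K$ is a variety if and only if it is closed under products, cotensors, nerve colimits and divisors.
\end{enumerate}
\end{theo}
\begin{proof}
The conditions are necessary by \ref{sound} and \ref{algebras}.

(1) Let $A$ satisfy the equations that hold in $\K$, and write $UA$ as an $\alpha$-filtered colimit of arities $J_k$. Then $FUA=\colim FJ_k$, and the $\theta_{J_k}$ induce a homomorphism
\[ f:FUA\longrightarrow B=\colim B_{J_k}, \]
where $B\in\K$. Let $\varepsilon:FUA\to A$ be the counit. Suppose that $fx=fx'$ for $x,x':G\rightrightarrows FUA$ with $G$ $\alpha$-presentable. For some $k$, the pair $x,x'$ comes from a pair $t,u:G\rightrightarrows FJ_k$ with $\theta_{J_k}t=\theta_{J_k}u$. Then $A$ satisfies $(t,u)$, so $\varepsilon x=\varepsilon x'$. Hence $\ker f\le\ker\varepsilon$, and $A$ is a split divisor of $B$.

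(2) By \ref{reflexive}, $\K$ contains the free algebra on each arity in the variety that it generates. Apply \ref{free} to that variety.
\end{proof}

\noindent Equations, and \ref{quoted}(b), make sense with any object of $\C$ as arity \cite[\S 3]{LP}. For these equations no colimits are needed.

\begin{cor}\label{RTcor}
A class $\K\subseteq\A$ is definable by a possibly large family of equations of arbitrary arities if and only if it is closed under products, cotensors and split divisors.
\end{cor}
\begin{proof}
The proof of \ref{sound} applies to split divisors for every arity, and equations are preserved by limits. Conversely, let $A$ satisfy all equations that hold in $\K$. Carry out \ref{test} for the single arity $X=UA$, obtaining $\theta_X:FX\to B_X$ with $B_X\in\K$. The kernel of $\theta_X$ is contained in that of the counit $FX\to A$, so $A$ is a split divisor of $B_X$.
\end{proof}

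\noindent If the homomorphism $f$ in \ref{division} factors as a regular epimorphism followed by a monomorphism, then $g$ factors through the former, and a split divisor is a split quotient of a subalgebra. Thus \ref{RTcor} contains the theorem of Rosick\'y and Tendas \cite[\S 6]{RT}.

\section{Birkhoff classes and their depth}\label{sec:depth}

\begin{defn}
A \textbf{tower} of length $\gamma$ in $\A$ is a chain $(\cL_\beta)_{\beta\le\gamma}$ in which $\cL_0=\A$, each $\cL_{\beta+1}$ is a variety in $\cL_\beta$, and $\cL_\lambda=\bigcap_{\beta<\lambda}\cL_\beta$ for limit ordinals $\lambda$. The \textbf{depth} of a class is the least length of a tower ending in it, if there is such a tower. \qed
\end{defn}

\begin{para}\label{canonical}
By \ref{quoted}(c), \ref{sound} and induction, every term of a tower is $\J$-monadic and is a Birkhoff class in $\A$.

A class $\K$ has a \textbf{canonical tower} $(\K_\beta)$, in which $\K_{\beta+1}$ is the variety generated by $\K$ in $\K_\beta$. If all terms of a tower $(\cL_\beta)$ contain $\K$, then $\K_\beta\subseteq\cL_\beta$ by induction, because equations on $\cL_\beta$ restrict to equations on $\K_\beta$. So the depth of $\K$ is the least $\gamma$ with $\K_\gamma=\K$.

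We write $F_\beta J$ for the free algebra on $J$ in $\K_\beta$. An equation $t,u:Z\rightrightarrows F_\beta J$ restricts to later terms of the tower by composition with the canonical homomorphisms $F_\beta J\to F_{\beta'}J$. If $\lambda$ is a limit ordinal and $\J$-ary endofunctors preserve colimits of $\lambda$-chains, then
\begin{equation}\label{limitstage}
F_\lambda J=\colim_{\beta<\lambda}F_\beta J .
\end{equation}
Indeed, this colimit lies in every $\K_\beta$ with $\beta<\lambda$, by \ref{algebras}, and it has the required universal property. \qed
\end{para}

\begin{lem}\label{stop}
Let $\K$ be a Birkhoff class. If each $F_\gamma J$ $(J\in\J)$ is a subalgebra of a member of $\K$, then $\K=\K_\gamma$.
\end{lem}
\begin{proof}
Apply \ref{free} with $\K_\gamma$ in place of $\A$.
\end{proof}

\begin{theo}\label{depthbound}
In the locally $\alpha$-presentable setting, $\K\subseteq\A$ is a Birkhoff class if and only if it has depth at most $\alpha$.
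\end{theo}
\begin{proof}
Let $\K$ be a Birkhoff class, and form $\theta_J:F_\alpha J\to B_J$ as in \ref{test}, with $\K_\alpha$ in place of $\A$. By \ref{stop} it suffices to show that $\theta_J$ is monic. Suppose that $\theta_Jt=\theta_Ju$, where $t,u$ have $\alpha$-presentable domain. By \eqref{limitstage}, the pair $t,u$ comes from a pair $t',u'$ with codomain $F_\beta J$ for some $\beta<\alpha$. The equation $(t',u')$ holds in $\K$, and hence in $\K_{\beta+1}$. So $t'$ and $u'$ become equal in $F_{\beta+1}J$, and $t=u$. The converse was noted in \ref{canonical}.
\end{proof}

\begin{egg}\label{categories}
Let $\V=\Set$, let $\C$ be the category of graphs, and let $\J$ consist of the finite graphs. The signature of \cite[6.3]{LP} has two symbols, giving an edge $e(v)$ for each vertex $v$ and an edge $c(f,g)$ for each composable pair of edges. Categories are obtained there by a tower of length $2$. Its first term $\cL_1$ imposes the four laws on the sources and targets of $e(v)$ and $c(f,g)$. We claim that $\cL_1$ is the variety generated by the class of categories.

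In the free algebra $FJ$, every edge not in $J$ has two new endpoints, and so is composable with no edge. The edges of $FJ$ are therefore the edges of $J$, the $e(v)$ for vertices $v$ of $FJ$, and the $c(f,g)$ for composable $f,g$ in $J$. In the free category on $J$ these become paths of lengths $1$, $0$ and $2$. So the only distinct edges that become equal there are edges $e(v),e(v')$ for which $v,v'$ become equal, and vertices become equal only as the four laws dictate. Every equation that holds in all categories therefore holds in $\cL_1$. Since $\cL_1$ contains every pointed magma, the class of categories has depth exactly $2$. \qed
\end{egg}

\begin{egg}\label{monoidal}
In the cartesian setting with $\V=\Cat$, the signature of \cite[6.2]{LP} has a tensor product, a unit, and symbols $\mathsf a,\mathsf l,\mathsf r$ whose parameter is the free-standing isomorphism $0\cong1$. Monoidal categories are again obtained by a tower of length $2$. We show that they do not form a variety.

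The objects of $Fn$ are the terms in $n$ variables built from the tensor product, the unit, and $\mathsf a_\epsilon,\mathsf l_\epsilon,\mathsf r_\epsilon$ $(\epsilon=0,1)$. There is one morphism $u\to v$ if $u,v$ differ only in their subscripts, and none otherwise. Each term $u$ determines an object $\bar u$ of the free monoidal category on $n$, that is, a word in the tensor product, the unit and the variables.

Let $A$ be the groupoid whose objects are the integers, with $A(x,x)=\mathbb Z$ and no other morphisms. Give it addition as tensor product, identities as unitors, and the associator $c(x,y,z)=x^2yz$. The coboundary of $c$ at $(w,x,y,z)$ is $-2wxyz$, so the pentagon identity fails.

The functor $A^n\to A$ defined by a term $u$ depends only on $\bar u$. A component of the natural isomorphism defined by $u\to v$ is a sum of contributions $\pm c$, one for each occurrence of $\mathsf a$ whose subscript changes. Erase units, and regard $\bar u,\bar v$ as bracketings of one string of variables. An occurrence of $\mathsf a$ with an argument containing no variables contributes $0$ and does not affect the bracketing. Every other changing occurrence replaces one bracket of $\bar u$ by a bracket overlapping it, and all remaining brackets persist. These occurrences thus correspond bijectively to the brackets of $\bar u$ that are absent from $\bar v$. The contribution of each is determined by the position of that bracket in $\bar u$. So the natural isomorphism depends only on $\bar u$ and $\bar v$, and $A$ satisfies every equation that holds in all monoidal categories. \qed
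\end{egg}

\section{A dichotomy for ordinary locally presentable categories}\label{sec:ordinary}

In this section $\V=\Set$, the category $\C$ is locally $\alpha$-presentable, and $\J=\C_\alpha$. Following \cite{AR}, a morphism $e:X\to Y$ is \textbf{$\alpha$-pure} if every morphism from an $\alpha$-presentable object to $Y$ factors through $e$.

\begin{theo}\label{dichotomy}
The HSP theorem holds for $\C_\alpha\hookrightarrow\C$ if and only if every regular epimorphism $e:X\to Y$ with $\C(Y,X)\neq\varnothing$ is $\alpha$-pure. If this condition fails, then for some signature there is a Birkhoff class of depth exactly $\alpha$, which moreover contains the codomain of every homomorphism whose domain it contains.
\end{theo}
\begin{proof}
Suppose first that the condition holds, and let $\K$ be a Birkhoff class of $\cS$-algebras. By \ref{depthbound}, $\K$ is $\J$-monadic and so is closed under $\alpha$-filtered colimits. By \ref{main2}(1), it suffices to show that $\K$ is closed under split divisors.

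Let $A\xleftarrow{g}P\xrightarrow{f}B$ be a span with $B\in\K$ and $\ker f\le\ker g$, and let $s$ be a section of $g$ in $\C$. Let $q:P\to Q$ be the coequalizer in $\C$ of the kernel pair of $f$, and write $f=mq$ and $g=g'q$. There is a morphism $sg':Q\to P$, so $q$ is $\alpha$-pure. Since $\ker q=\ker f$ and morphisms from arities lift along $q$, the morphism $m$ is monic. For $x:J_\sigma\to Q$, choose a lift $\tilde x$ and put $\sigma^Q(x)=q\,\sigma^P(\tilde x)$. Then
\[ m\,\sigma^Q(x)=\sigma^B(mx),\qquad g'\sigma^Q(x)=\sigma^A(g'x). \]
So $Q$ is a subalgebra of $B$, and $A$ is a split quotient of $Q$. Hence $A\in\K$.

Suppose now that the condition fails. There are then a regular epimorphism $e:X\to Y$, a morphism $o:Y\to X$, and a morphism $y:J\to Y$ with $J\in\J$ that does not factor through $e$. Let $\cS$ have a symbol $\sigma_\beta$ for each $\beta<\alpha$, with parameter $X$ and with arity the copower $\beta\cdot J$. Thus $\sigma_\beta^A$ sends each $\beta$-tuple of morphisms $J\to A$ to a morphism $X\to A$.

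We define a tower $(\cL_\beta)_{\beta\le\alpha}$ together with morphisms $\bar c^A_\delta:Y\to A$, natural in $A\in\cL_{\delta+1}$. For $A\in\cL_\beta$ put
\[ x^A_\beta=(\bar c^A_\delta\,y)_{\delta<\beta},\qquad c^A_\beta=\sigma^A_\beta(x^A_\beta):X\to A . \]
Let $\cL_{\beta+1}$ consist of those $A\in\cL_\beta$ for which $c^A_\beta$ factors through $e$, as $c^A_\beta=\bar c^A_\beta e$. This is an equation of arity $0$ on $\cL_\beta$, since it says that $c_\beta^A$ coequalizes the kernel pair of $e$. Let $\K=\cL_\alpha$. Induction on $\beta$ shows that the codomain of a homomorphism lies in $\cL_\beta$ whenever its domain does.

Call an algebra \textit{low} if its carrier admits a morphism to $X$. We claim that, for $\beta<\alpha$,
\begin{center}\textit{every low algebra in $\cL_\beta$ belongs to $\K_\beta$.}\end{center}
Only the successor step of the induction needs proof. Let $A\in\cL_{\beta+1}$, and let $a:A\to X$ be a morphism of $\C$. By induction $A\in\K_\beta$. Put
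\[ P=X+A,\qquad B=Y+A,\qquad f=e+1:P\to B,\qquad \pi=(\bar c^A_\beta,1):B\to A,\qquad g=\pi f , \]
and write $\iota_X,s_P$ and $\iota_Y,s_B$ for the injections into $P$ and $B$. Define operations by
\[ \sigma^P_\delta(x)=\begin{cases}\iota_X&\text{if $\delta=\beta$ and $gx=x^A_\beta$,}\\ s_P\,\sigma^A_\delta(gx)&\text{otherwise,}\end{cases} \]
\[ \sigma^B_\delta(x)=\begin{cases}\iota_Ye&\text{if $\delta=\beta$ and $\pi x=x^A_\beta$,}\\ \iota_Ye&\text{if $\delta>\beta$ and the $\beta$th entry of $x$ is $\iota_Yy$,}\\ s_B\,\sigma^A_\delta(\pi x)&\text{otherwise.}\end{cases} \]
Since $g\iota_X=c^A_\beta$ and $gs_P=1$, the morphism $g$ is a homomorphism with a section in $\C$. The morphism $\iota_Yy$ does not factor through $f$, because $fz=\iota_Yy$ would give
\[ y=(1,ea)\,fz=e\,(1,a)\,z . \]
So the second clause for $B$ never applies to a tuple coming from $P$, and $f$ is a homomorphism.

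For $\delta<\beta$ we find by induction that $c^P_\delta=s_Pc^A_\delta$ and $c^B_\delta=s_Bc^A_\delta$. Thus $P\in\cL_\beta$, and $P$ is low by way of $(1,a)$, so $P\in\K_\beta$. Next, $c^B_\beta=\iota_Ye$, so $\bar c^B_\beta=\iota_Y$, and then $c^B_\delta=\iota_Ye$ for all $\delta>\beta$. Thus $B\in\K$. As $g=\pi f$, we have $\ker f\le\ker g$. So $A$ is a divisor of $B$ in $\K_\beta$, and $A\in\K_{\beta+1}$ by \ref{sound}. This proves the claim.

Finally, given $\beta<\alpha$, make $X$ an algebra by letting $\sigma_\beta$ be constant at $1_X$ and every other $\sigma_\delta$ constant at $oe$. This algebra is low and lies in $\cL_\beta$, hence in $\K_\beta$. It does not lie in $\K$, since $e$ is not invertible and so $1_X$ does not factor through $e$. Therefore $\K_\beta\ne\K$ for all $\beta<\alpha$, and $\K$ has depth $\alpha$.
\end{proof}

\begin{egg}
Take $\alpha=\omega$. The HSP theorem holds for finitary signatures over sets, many-sorted sets, pointed sets and vector spaces. Over $R$-modules it holds if and only if every finitely presentable module is projective, that is, if and only if $R$ is von Neumann regular.

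It also holds over Boolean algebras, although the one-element algebra is a non-projective arity. Every other finite Boolean algebra is projective, and if $Y$ is trivial and maps to $X$, then $X$ is trivial. So the condition $\C(Y,X)\ne\varnothing$ cannot be omitted from \ref{dichotomy}.

Over groups and over commutative rings there are Birkhoff classes that no finite number of rounds defines, as the quotients $\mathbb Z\to\mathbb Z/2$ and $\mathbb Z[x]\to\mathbb Z[x]/(x^2)$ show. By \ref{categories} and \ref{dichotomy}, the same is true over graphs. \qed
\end{egg}

\section{Strongly finitary theories over a cartesian closed category}\label{sec:cartesian}

In this section we work in the cartesian setting. The \textbf{regular chain} of a morphism $f:X\to Y$ is the chain of objects over $Y$ in which $X_0=X$, each $X_\beta\to X_{\beta+1}$ is the coequalizer of the kernel pair of $X_\beta\to Y$, and colimits are taken at limit ordinals (cf.\ \cite{GU,KN}). All its connecting morphisms are epimorphisms. We say that $f$ has \textbf{length at most $\gamma$} if $X_\gamma\to Y$ is monic.

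\begin{theo}\label{cartesian}
For each ordinal $\gamma$, the following are equivalent: (1) every morphism of $\V$ has length at most $\gamma$; (2) every Birkhoff class in every $\SF(\V)$-monadic $\V$-category has depth at most $\gamma$; (3) for every signature $\cS$, every Birkhoff class in $\cS\Alg$ has depth at most $\gamma$.
\end{theo}
\begin{proof}
Assume (1), and let $\K$ be a Birkhoff class. Choose one small subset of $\K$ that is a test set in every $\K_\beta$ with $\beta\le\gamma$. For each arity $n$ we obtain compatible homomorphisms $\theta^\beta_n:F_\beta n\to B_n$ with a common codomain $B_n\in\K$. By \ref{reflexive}, applied to $\K_\beta$, the homomorphism $F_\beta n\to F_{\beta+1}n$ is the coequalizer in $\V$ of the kernel pair of $\theta^\beta_n$. Together with \eqref{limitstage}, this shows that $(F_\beta n)_{\beta\le\gamma}$ is the regular chain of $\theta^0_n$. So $\theta^\gamma_n$ is monic, and (2) follows from \ref{stop}. Clearly (2) implies (3).

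Suppose that (1) fails, so that for some $f:X\to Y$ the morphism $X_\gamma\to Y$ is not monic. Let $\cS$ have one symbol, of arity $0$ and parameter $X$. An $\cS$-algebra is an object under $X$, and we regard each $X_\beta$ as an algebra. Let $\cL_\beta$ consist of the algebras for which $X\to A$ factors through $X\to X_\beta$. The factorization is unique and is $\V$-natural in $A\in\cL_\beta$, since $[X_\beta,A]\to[X,A]$ is monic. The class $\cL_{\beta+1}$ is defined in $\cL_\beta$ by the equation stating that $X_\beta\to A$ coequalizes the kernel pair of $X_\beta\to Y$. So the $\cL_\beta$ form a tower, and $\K=\cL_{\gamma+1}$ is a Birkhoff class containing $X_{\gamma+1}$.

We show by induction that $X_\beta\in\K_\beta$ for $\beta\le\gamma$. The class $\K_\beta$ is closed under products, subalgebras, reflexive coequalizers and filtered colimits. So if it contains $X_\beta$, it contains every later term of the regular chain. This settles the limit steps. It also shows that
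\[ X_{\beta+1}\longleftarrow X_\beta\longrightarrow X_{\gamma+1} \]
is a span in $\K_\beta$. The left leg is a $\J$-epimorphism by \ref{reflexive}. Its kernel is that of $X_\beta\to Y$, which contains the kernel of the right leg. So $X_{\beta+1}\in\K_{\beta+1}$ by \ref{sound}.

If $X_\gamma$ belonged to $\K$, then $X_\gamma\to X_{\gamma+1}$ would have a retraction. It would then be monic, and so would $X_\gamma\to Y$, which has the same kernel. Hence $\K_\gamma\ne\K$, and (3) fails.
\end{proof}

\begin{cor}
The HSP theorem holds for $\SF(\V)\hookrightarrow\V$ if and only if every morphism of $\V$ factors as a regular epimorphism followed by a monomorphism. \qed
\end{cor}

\begin{egg}
The HSP theorem thus holds for strongly finitary theories over every $\V$ that is regular, and over $\Pos$ and every $\V$ that is topological over $\Set$.

In $\Cat$, the first step of a regular chain makes a functor injective on objects. The second step identifies parallel morphisms with the same image, and makes it monic. So every Birkhoff class of strongly finitary structures on categories is defined by two rounds of equations. By \ref{monoidal}, monoidal categories require both. \qed
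\end{egg}

\section{Projectivity of enriched arities}\label{sec:projective}

We return to the general data of \ref{data}. The sufficiency of projectivity is proved by a familiar argument (cf.\ \cite{Manes,MU,RT}), which we include for completeness.

\begin{prop}\label{sufficient}
Let $(\E,\M)$ be a factorization system on $\C_0$ such that $\E$ is a pullback-stable class of epimorphisms and $\M$ consists of monomorphisms. Suppose that $\C(J,e)\otimes Z\in\E$ for all $e\in\E$, $J\in\J$ and $Z\in\C$. Then every Birkhoff class in $\A$ is a variety.
\end{prop}
\begin{proof}
The class $\E$ is closed under colimits in the category of arrows, so $T$ preserves it by \eqref{coend}. Hence the factorization system lifts to algebras. Let $\K$ be a Birkhoff class, and factor $q:FJ\to F_1J$. The middle object is a subalgebra of $F_1J$ containing the generators, and it lies in $\K_1$, so it is all of $F_1J$. Thus $q\in\E$.

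Write $\theta_J=mq$ with $m:F_1J\to B_J$. Since $F_1J$ satisfies the equations that hold in $\K$, we have $\ker\theta_J\le\ker q$. Suppose that $mx=mx'$. Pulling back $q$ twice, we find an epimorphism $p$ such that $xp=qt$ and $x'p=qu$ for some $t,u$. Then $\theta_Jt=\theta_Ju$, so $qt=qu$ and $x=x'$. Hence $m$ is monic, and $\K=\K_1$ by \ref{stop}.
\end{proof}

\noindent For the converse, the definition by cases used in \S\ref{sec:ordinary} is not available, since operations must be morphisms of $\V$. An object is \textbf{pointed} if it admits a morphism from the terminal object of $\C$.

\begin{prop}\label{necessary}
Suppose that $\C_0$ is additive or extensive, and that $I$ is a retract of $\C(J',N)$ for some $J'\in\J$ and some pointed object $N$. If some regular epimorphism with pointed domain is not a $\J$-epimorphism, then for some signature there is a Birkhoff class of depth exactly $2$.
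\end{prop}
\begin{proof}
Let $e:X\to Y$ be such a regular epimorphism. There are a functor $H=\C(J,-)\otimes Z$ with $J\in\J$ and morphisms $h_1\ne h_2:HY\rightrightarrows M$ with $h_1\circ He=h_2\circ He$. We may assume that $M$ is pointed, replacing it by $M+1$ in the extensive case. Fix points of $N$, $X$ and $M$, give $Y$ the induced point, and write $0$ for any morphism that factors through the chosen point of its codomain. Let $\rho:\C(J',N)\to I$ be a retraction.

\textit{The class.} Let $\cS$ have symbols $\kappa,\sigma_1,\sigma_2$, interpreted as morphisms
\[ \kappa:\C(J',A)\to\C(X,A),\qquad \sigma_1,\sigma_2:HA\rightrightarrows A . \]
Let $\cL_1$ be the variety in which $\kappa$ is equalized by the two morphisms that the kernel pair of $e$ induces on $\C(X,A)$. On $\cL_1$ we have $\kappa=\C(e,A)\circ\bar\kappa$ for a unique $\bar\kappa$, which is $\V$-natural because $\C(e,A)$ is monic. Hence so is the composite
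\[ \tau:\C(J',A)\otimes\C(J,Y)\xrightarrow{\ \bar\kappa\otimes1\ }\C(Y,A)\otimes\C(J,Y)\longrightarrow\C(J,A). \]
Let $\K$ be the variety in $\cL_1$ defined by the equation $\sigma_1\circ(\tau\otimes Z)=\sigma_2\circ(\tau\otimes Z)$, of arity $J'$ and parameter $HY$. Then $\K$ is a Birkhoff class of depth at most $2$. By \ref{sound}, it suffices to find a divisor in $\cS\Alg$ of a member of $\K$ that is not itself in $\K$.

\textit{Test algebras.} Given pointed objects $D_0,D_1$, a point-preserving $c:X\to D_0$, and $u_1,u_2:HD_0\rightrightarrows D_1$, let $\langle D_0,D_1;c,u_1,u_2\rangle$ be the algebra with carrier $D=N\times D_0\times D_1$ and operations
\[ \kappa=(0,\;c\circ(\rho'\otimes X),\;0):\C(J',D)\otimes X\to D,\qquad \sigma_i=(0,\;0,\;u_i\circ H\mathrm{pr}_{D_0}). \]
Here $\rho'=\rho\circ\C(J',\mathrm{pr}_N)$, which is a split epimorphism. Point-preserving morphisms $\phi_0,\phi_1$ that commute with $c$ and the $u_i$ give a homomorphism $1\times\phi_0\times\phi_1$ between two such algebras.

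If $c=\bar ce$, then the algebra lies in $\cL_1$, and
\[ \sigma_i\circ(\tau\otimes Z)=(0,\;0,\;u_i\circ H\bar c\circ(\rho'\otimes HY)). \]
So it lies in $\K$ if and only if $u_1\circ H\bar c=u_2\circ H\bar c$. In particular,
\[ A=\langle Y,M;e,h_1,h_2\rangle\notin\K . \]

\textit{The span.} Put $P_0=X+Y$ and $B_0=Y+Y$, pointed through their first injections $\iota_X$ and $\iota$. Consider
\[ f_0=e+1:P_0\to B_0,\qquad \nabla=(1,1),\ r=(1,0):B_0\rightrightarrows Y,\qquad g_0=\nabla f_0 . \]
Since $rf_0=e\circ(1,0)$, we have
\begin{equation}\label{agree}
h_1\circ H(rf_0)=h_2\circ H(rf_0).
\end{equation}
We shall construct algebras $P=\langle P_0,P_1;\iota_X,u_1,u_2\rangle$ and $B=\langle B_0,B_1;\iota e,b_1,b_2\rangle$, and point-preserving morphisms $f_1:P_1\to B_1$ and $g_1:P_1\to M$, such that $g_1$ has a section and
\[ f_1u_i=b_i\circ Hf_0,\qquad g_1u_i=h_i\circ Hg_0,\qquad b_1\circ H\iota=b_2\circ H\iota,\qquad \ker f_1\le\ker g_1 . \]
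Then $B\in\K$, and the homomorphisms $1\times g_0\times g_1$ and $1\times f_0\times f_1$ exhibit $A$ as a split divisor of $B$.

If $\C_0$ is additive, take $P_1=B_1=M$ and $f_1=g_1=1$, with
\[ u_i=h_i\circ Hg_0,\qquad b_1=h_1\circ H\nabla,\qquad b_2=h_2\circ H\nabla+(h_1-h_2)\circ Hr . \]
The required identities follow from \eqref{agree} and $\nabla\iota=r\iota=1$.

If $\C_0$ is extensive, let $d_1,d_2:HB_0\rightrightarrows R$ be the cokernel pair of $H\iota$. Take $B_1=M+R$, with $b_i$ induced by $d_i$. Take $P_1=M+HP_0+HP_0$, with $u_1,u_2$ the last two injections. Both objects are pointed through $M$. Let $f_1,g_1$ restrict on $M$ to the injection and the identity, and be given on the other summands by the first two required identities.

It remains to compare kernels. Suppose that $f_1w=f_1w'$. By extensivity we may decompose the common domain of $w,w'$, and so assume that each factors through one summand of $P_1$. If one of them factors through $M$, then either both do and $w=w'$, or the domain is initial. Otherwise $w=u_iv$ and $w'=u_kv'$, with $d_i\circ Hf_0\circ v=d_k\circ Hf_0\circ v'$. Applying the codiagonal $R\to HB_0$, we see that $Hf_0\circ v$ and $Hf_0\circ v'$ are the same morphism $z$. Therefore
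\[ g_1w=h_i\circ H\nabla\circ z,\qquad g_1w'=h_k\circ H\nabla\circ z . \]
These agree if $i=k$. If $i\ne k$, apply the morphism $(1,H(\iota r)):R\to HB_0$ to $d_1z=d_2z$, obtaining $z=H(\iota r)\circ z$. Then $H\nabla\circ z=Hr\circ z=H(rf_0)\circ v$, and the two agree by \eqref{agree}.
\end{proof}

\begin{theo}\label{projective}
Let $\C=\V$, and suppose that one of the following holds:
\begin{enumerate}[leftmargin=*]
\item $\V$ is a Grothendieck topos with its cartesian structure;
\item $\V_0$ is abelian and $I\in\J$;
\item $\V=\Pos$ with its cartesian structure.
\end{enumerate}
Then the HSP theorem holds for $\J\hookrightarrow\V$ if and only if $[J,-]$ preserves epimorphisms for every $J\in\J$. In case (3), this means that every arity is discrete.
\end{theo}
\begin{proof}
In each case the epimorphisms are stable under pullback and under tensoring, and they form the left class of a factorization system whose right class consists of monomorphisms. So the condition is sufficient by \ref{sufficient}.

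For necessity we apply \ref{necessary}, with $N=1$ in cases (1) and (3) and $N=J'=I$ in case (2). Since $\C=\V$, a $\C$-epic morphism is just an epimorphism. Suppose that $e$ is an epimorphism and $[J,e]$ is not. In case (2), $e$ is regular and has pointed domain. In case (1), $[J,e]$ is a pullback of $[J,e+1]$, so the latter is not an epimorphism, and $e+1$ is regular with pointed domain.

In case (3) the epimorphisms are the surjections, and these are preserved by $[J,-]$ when $J$ is discrete. If $J$ contains elements $x<x'$, consider the regular epimorphism
\[ e:\{a<b\}+\{b'<c\}\longrightarrow\{a<b<c\} \]
that identifies $b$ with $b'$. Its domain is pointed. The monotone map on $J$ that sends the elements $\le x$ to $a$ and all others to $c$ does not lift along $e$. So $[J,e]$ is not surjective.
\end{proof}

\begin{egg}
For a commutative ring $R$, the HSP theorem holds for $R$-linear signatures with finitely presentable arities if and only if $R$ is von Neumann regular. Over posets and over simplicial sets it holds for finite discrete arities, but fails when all finitely presentable arities are allowed. In the simplicial case, the identity of $\Delta^1/\partial\Delta^1$ does not lift to $\Delta^1$. In all of these cases, \ref{main2} characterizes the varieties. \qed
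\end{egg}

\end{document}
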